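\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Generators and relations for LCSC's]{Generators and relations for left cancellative small categories: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
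Spielberg defined the Toeplitz and Cuntz-Krieger algebras of a left cancellative small category by means of groupoids, and then described them by generators and relations. We obtain both descriptions from one elementary norm inequality, with no countability, Hausdorff or finite alignment hypothesis. One of the original relations is too weak in general. We give counterexamples, supply the missing relation, and determine exactly when it can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The algebras of Cuntz and Krieger \cite{CK}, and the full semigroup algebras of Nica \cite{nica} and Li \cite{li2012}, are defined by presentations. In \cite{spi14} and \cite{spi} Spielberg reversed this order. To a left cancellative small category $\Lambda$ he attached two ample groupoids $G_1$ and $G_2$, and a boundary $\partial\Lambda$ in their common unit space. The Toeplitz and Cuntz-Krieger algebras of $\Lambda$ are $C^*(G_2)$ and $C^*(G_2|_{\partial\Lambda})$. The main result of \cite{spi}, consisting of Theorems 9.4 and 10.10, is a presentation of $C^*(G_i)$ and $C^*(G_i|_{\partial\Lambda})$ for $i=1,2$. (All our references to \cite{spi} are to the arXiv version dated 9 June 2018.)

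The difficulty is to show that a family satisfying the relations gives a well-defined map on the convolution algebra of a groupoid that need not be Hausdorff. In \cite{spi} the map is glued together from local pieces, starting from an extension theorem for Boolean ring homomorphisms. The boundary is then treated separately, using a classification of ultrafilters and an exact sequence of groupoid $C^*$-algebras. Two general methods are also available. One writes the groupoid algebra as a crossed product by an inverse semigroup (\cite{pat}, \cite{exel}, and without countability \cite{bkm}, \cite{nes}). The other presents the Steinberg algebra (see \cite{stesza}) and then identifies its enveloping $C^*$-algebra (\cite{clazim}, \cite{nes}). In either case the difficulty is passed to the general theorem.

We use none of these results. Instead we show directly that a family $\{T_\zeta\}$ satisfying the relations defines a representation $\rho$ of the functions on the unit space, and that
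\[
\Bigl\| \sum_{j=1}^n T_{\zeta_j}\rho(f_j) \Bigr\| \le n\, \Bigl\| \sum_{j=1}^n t_{\zeta_j} f_j \Bigr\|_\infty ,
\]
where the $t_\zeta$ are the canonical generators. The proof is one compactness argument in the unit space. The inequality shows at once that the required map is well-defined and continuous on each bisection. It holds over any closed invariant set, so the Toeplitz and Cuntz-Krieger algebras are two cases of one theorem. The argument has two precedents. Sorting the terms of a sum according to which germs coincide is done with Borel sets and measures by Exel \cite[Section 8]{exel}. An inequality of the same shape is proved by Clark and Zimmerman \cite[Section 5]{clazim}, by repeatedly modifying a decomposition of the function, for a representation of the Steinberg algebra that is already known to exist.

The two theorems cannot be proved exactly as printed, because in that generality they are false. Germs in $G_i$ are taken over the ring generated by the zigzag sets, while relation (4)$_i$ of \cite{spi} refers only to the zigzag sets themselves. One may either strengthen this relation, or replace $G_i$ by the groupoid $H_i$ of germs over zigzag sets. We prove both corrected forms for every $\Lambda$. It follows that each printed statement holds precisely when the two groupoids concerned coincide, so our proof covers every case in which it is true. The distinction between $G_2$ and $H_2$ is known. It is studied by Li \cite[Sections 2 and 3]{li}, and for monoids by Neshveyev and Schwartz \cite{nessch} and Schwartz \cite{sch}. To our recollection a relation like the strengthened one is used for monoids in \cite{nessch}, and we claim no novelty for its form.

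Sections \ref{sec lcsc} and \ref{sec groupoids} contain definitions. The proof occupies Sections \ref{sec relations} and \ref{sec boundary}. Apart from the construction of a groupoid of germs and its $C^*$-algebra, it relies only on Stone duality and the Stone-Weierstrass theorem. Section \ref{sec comparison} determines when the original relations suffice and gives the counterexamples. In Section \ref{sec aligned} we deduce the usual presentations in the finitely aligned case.

\section{LCSC's}
\label{sec lcsc}

We follow the notation of \cite{spi}. Throughout, $\Lambda$ is an \emph{LCSC}: a small category in which $\alpha\beta=\alpha\gamma$ implies $\beta=\gamma$. Objects are identified with identity morphisms, and $r$, $s$ denote range and source. For $\alpha\in\Lambda$ the map $\tau^\alpha:\beta\mapsto\alpha\beta$ is a bijection of $s(\alpha)\Lambda$ onto $\alpha\Lambda$, whose inverse is written $\sigma^\alpha$. Partial maps are composed on the largest possible domain.

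\begin{Definition}
A \emph{zigzag} is a tuple $\zeta=(\alpha_1,\beta_1,\ldots,\alpha_n,\beta_n)$ in $\Lambda$ with $r(\alpha_j)=r(\beta_j)$ and $s(\beta_j)=s(\alpha_{j+1})$. Put $r(\zeta)=s(\alpha_1)$, $s(\zeta)=s(\beta_n)$, $\ov\zeta=(\beta_n,\alpha_n,\ldots,\beta_1,\alpha_1)$, and
\[
\varphi_\zeta=\sigma^{\alpha_1}\tau^{\beta_1}\cdots\sigma^{\alpha_n}\tau^{\beta_n}.
\]
The domain $A(\zeta)$ of $\varphi_\zeta$ is a \emph{zigzag set}. Let $\CZ$ consist of the zigzags and a zero element $0=\ov 0$, for which $\varphi_0$ is the empty map. The product $\zeta\xi$ is the concatenation if $s(\zeta)=r(\xi)$, and is $0$ otherwise.
\end{Definition}

We have $\varphi_{\zeta\xi}=\varphi_\zeta\varphi_\xi$ and $\varphi_{\ov\zeta}=\varphi_\zeta^{-1}$. Hence
\[
A(\zeta)\cap A(\xi)=A(\ov\zeta\zeta\ov\xi\xi), \qquad \varphi_\zeta\bigl(A(\zeta)\cap A(\xi)\bigr)=A(\xi\ov\zeta),
\]
so intersections and images of zigzag sets are zigzag sets. So is $\alpha\Lambda=A(\alpha,r(\alpha))$. If $\gamma\in A(\zeta)$, then $\gamma\Lambda\subseteq A(\zeta)$ and $\varphi_\zeta(\gamma\delta)=\varphi_\zeta(\gamma)\delta$, because the maps $\tau^\alpha$ and $\sigma^\alpha$ have this property.

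\begin{Definition}
Let $\CA$ be the ring of subsets of $\Lambda$ generated by the zigzag sets. A \emph{basic set} is a set
\begin{equation}\label{eq basic}
E=A(\xi)\setminus\bigcup_{j=1}^n A(\xi_j), \qquad \text{where } n\ge0 \text{ and } A(\xi_j)\subseteq A(\xi).
\end{equation}
\end{Definition}

If $A_1,\ldots,A_n$ are zigzag sets, then the sets
\begin{equation}\label{eq atoms}
E_J=\bigcap_{j\in J}A_j\setminus\bigcup_{k\notin J}A_k, \qquad \varnothing\ne J\subseteq\{1,\ldots,n\},
\end{equation}
are basic and pairwise disjoint. Their unions form the ring generated by $A_1,\ldots,A_n$. Thus each member of $\CA$ is a finite disjoint union of basic sets.

\section{The groupoids of an LCSC}
\label{sec groupoids}

Let $X$ be the space of ultrafilters in $\CA$, and put $\wh E=\{x\in X:E\in x\}$. By Stone duality $X$ is locally compact Hausdorff, and $E\mapsto\wh E$ is an isomorphism of $\CA$ onto the ring of compact open sets, which form a base. (The spaces $X_v$ of \cite{spi} are the sets $\wh{v\Lambda}$, which partition $X$.) Each member of an ultrafilter $x$ contains a basic set belonging to $x$.

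The map $\varphi_\zeta$ carries the members of $\CA$ contained in $A(\zeta)$ bijectively to those contained in $A(\ov\zeta)$. It therefore induces a homeomorphism $\Phi_\zeta:\wh{A(\zeta)}\to\wh{A(\ov\zeta)}$, with $\Phi_\zeta(\wh E)=\wh{\varphi_\zeta(E)}$. We have $\Phi_{\zeta\xi}=\Phi_\zeta\Phi_\xi$ and $\Phi_{\ov\zeta}=\Phi_\zeta^{-1}$.

\begin{Definition}
Let $E\in\CA$ with $E\subseteq A(\zeta)$. We call $\zeta$ \emph{$1$-trivial on $E$} if $\Phi_\zeta$ fixes each point of $\wh E$, and \emph{$2$-trivial on $E$} if $\varphi_\zeta$ fixes each point of $E$.

Let $i\in\{1,2\}$, and consider the pairs $(\zeta,x)$ with $A(\zeta)\in x$. Identify $(\zeta,x)$ with $(\xi,x)$ if $\ov\xi\zeta$ is $i$-trivial on some $E\in x$ with $E\subseteq A(\zeta)\cap A(\xi)$. The set of classes, or \emph{germs}, $[\zeta,x]$ is $G_i$. If we require $E$ to be a zigzag set, the resulting set of germs is $H_i$.
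\end{Definition}

The condition says that $\Phi_\zeta=\Phi_\xi$ on $\wh E$ when $i=1$, and that $\varphi_\zeta=\varphi_\xi$ on $E$ when $i=2$. So $G_i$ is the groupoid of \cite[Definition 5.5]{spi}. Both $G_i$ and $H_i$ are groupoids of germs as in \cite[Section 4]{exel}, with operations
\[
[\zeta,\Phi_\xi(x)]\,[\xi,x]=[\zeta\xi,x], \qquad [\zeta,x]^{-1}=[\ov\zeta,\Phi_\zeta(x)].
\]
The unit $[\ov\zeta\zeta,x]$ is identified with $x$. The sets $\{[\zeta,x]:x\in\wh E\}$, for $E\in\CA$ with $E\subseteq A(\zeta)$, form a base of compact open bisections.

Let $Y\subseteq X$ be closed and invariant under all $\Phi_\zeta$, and let $G$ be $G_i|_Y$ or $H_i|_Y$. Put
\[
U_\zeta=\{[\zeta,y]:y\in\wh{A(\zeta)}\cap Y\},\qquad t_\zeta=\chi_{U_\zeta},\qquad p_E=\chi_{\wh E\cap Y}\quad(E\in\CA).
\]
The $U_\zeta$ are compact open bisections covering $G$, with $U_\zeta U_\xi=U_{\zeta\xi}$ and $U_\zeta^{-1}=U_{\ov\zeta}$. For $f\in C_0(Y)$, the function $t_\zeta f$ takes the value $f(y)$ at $[\zeta,y]$ and vanishes off $U_\zeta$. These functions make up $C(U_\zeta)$.

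As in \cite{spi}, we use the definition of $C^*(G)$ in \cite[Section 3]{exel}; see also \cite[Section 2.1]{nes}. The convolution algebra $C_c(G)$ is the linear span of the spaces $C(U_\zeta)$ inside the space of all functions on $G$. It has a largest $C^*$-seminorm, which is a norm and is at most $\|\cdot\|_\infty$ on each $C(U_\zeta)$. The completion is $C^*(G)$.

\section{Generators and relations}
\label{sec relations}

Fix $i\in\{1,2\}$ and a closed invariant set $Y\subseteq X$.

\begin{Definition}
Let $\{T_\zeta:\zeta\in\CZ\}$ be elements of a $C^*$-algebra $B$, with $T_0=0$. The relations of \cite[Definition 9.1]{spi} are:
\begin{itemize}
\item[(1)] $T_\zeta T_\xi=T_{\zeta\xi}$.
\item[(2)] $T_{\ov\zeta}=T_\zeta^*$.
\item[(3)] $T_\xi^*T_\xi=\bigvee_{j=1}^n T_{\xi_j}^*T_{\xi_j}$ if $A(\xi)=\bigcup_{j=1}^nA(\xi_j)$.
\item[(4)$_i$] $T_\zeta=T_\zeta^*T_\zeta$ if $\zeta$ is $i$-trivial on $A(\zeta)$.
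\end{itemize}
For each expression \eqref{eq basic} of a basic set $E$ we write $P_E=T_\xi^*T_\xi-\bigvee_jT_{\xi_j}^*T_{\xi_j}$, and we consider two further relations:
\begin{itemize}
\item[(3)$_Y$] $P_E=0$ if $\wh E\cap Y=\varnothing$.
\item[(4)$_i^+$] $T_\zeta P_E=P_E$ if $\zeta$ is $i$-trivial on $E$.
\end{itemize}
\end{Definition}

Given (1) and (2), relation (4)$_i$ for $\ov\zeta\zeta$ and for $\ov\zeta\zeta\ov\xi\xi$ shows that the $T_\zeta^*T_\zeta$ are commuting projections. So the $T_\zeta$ are partial isometries and the joins make sense; an empty join is $0$. Note that (3)$_X$ is (3), and that (3)$_Y$ always implies (3).

In the next two lemmas $\{T_\zeta\}$ satisfies (1), (2), (3)$_Y$ and (4)$_i$.

\begin{Lemma}\label{lem diagonal}
There is a $*$-homomorphism $\rho:C_0(Y)\to B$ with $\rho(p_{A(\zeta)})=T_\zeta^*T_\zeta$ for all $\zeta$.
\end{Lemma}

\begin{proof}
By (3), the projection $P_{A(\zeta)}=T_\zeta^*T_\zeta$ depends only on the set $A(\zeta)$. Relation (4)$_i$ for $\ov\zeta\zeta\ov\xi\xi$ gives $P_{A(\zeta)}P_{A(\xi)}=P_{A(\zeta)\cap A(\xi)}$. Let $A_1,\ldots,A_n$ be zigzag sets. With $E_J$ as in \eqref{eq atoms} and $A_J=\bigcap_{j\in J}A_j$, the projections
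\[
P_{E_J}=P_{A_J}-\bigvee_{k\notin J}P_{A_J\cap A_k}=\prod_{j\in J}P_{A_j}\prod_{k\notin J}(1-P_{A_k})
\]
are pairwise orthogonal. By (3)$_Y$, $P_{E_J}=0$ whenever $p_{E_J}=0$. For scalars $c_j$, put $c_J=\sum_{j\in J}c_j$. Then
\[
\Bigl\|\sum_jc_jP_{A_j}\Bigr\|=\Bigl\|\sum_Jc_JP_{E_J}\Bigr\|\le\Bigl\|\sum_Jc_Jp_{E_J}\Bigr\|_\infty=\Bigl\|\sum_jc_jp_{A_j}\Bigr\|_\infty .
\]
So $p_A\mapsto P_A$ defines a contractive $*$-homomorphism on the span of the $p_A$, with $A$ a zigzag set. This span is dense in $C_0(Y)$ by the Stone-Weierstrass theorem.
\end{proof}

In particular $P_E=\rho(p_E)$ for basic $E$. We use this formula to define $P_E$ for all $E\in\CA$.

\begin{Lemma}\label{lem inequality}
Let $G=H_i|_Y$, or let $G=G_i|_Y$ and assume also \textup{(4)$_i^+$}. Then for all $\zeta_1,\ldots,\zeta_n\in\CZ$ and $f_1,\ldots,f_n\in C_0(Y)$,
\[
\Bigl\|\sum_{j=1}^nT_{\zeta_j}\rho(f_j)\Bigr\|\le n\,\Bigl\|\sum_{j=1}^nt_{\zeta_j}f_j\Bigr\|_\infty ,
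\]
where the supremum on the right is taken over $G$.
\end{Lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq germs}
[\zeta,y]=[\xi,y] \quad\Longrightarrow\quad T_\zeta P_E=T_\xi P_E \text{ for some } E\in y .
\end{equation}
Choose $E\in y$, contained in $A(\zeta)\cap A(\xi)$, on which $\ov\xi\zeta$ is $i$-trivial. For $G_i$ we may take $E$ basic, and (4)$_i^+$ gives $T_\xi^*T_\zeta P_E=P_E$. For $H_i$ we may take $E=A(\eta)$, and the same equation is (4)$_i$ for $\ov\xi\zeta\ov\eta\eta$. In both cases
\[
P_E(T_\zeta-T_\xi)^*(T_\zeta-T_\xi)P_E=P_E-P_E-P_E+P_E=0,
\]
which proves \eqref{eq germs}.

Put $a=\sum_jT_{\zeta_j}\rho(f_j)$ and $F=\sum_jt_{\zeta_j}f_j$. Both $\|a\|$ and $\|F\|_\infty$ depend continuously on the $f_j$, so we may assume that the $f_j$ are locally constant.

Fix $y\in Y$. Sort the indices $j$ with $A(\zeta_j)\in y$ into classes according to the germ $[\zeta_j,y]$, and let $R$ contain one index from each class. The sum of $f_j(y)$ over the class of $k\in R$ is $F([\zeta_k,y])$. Using \eqref{eq germs}, choose $E\in y$ so small that
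\begin{itemize}
\item each $f_j$ is constant on $\wh E\cap Y$;
\item $E\cap A(\zeta_j)=\varnothing$, and hence $T_{\zeta_j}P_E=0$, if $A(\zeta_j)\notin y$;
\item $T_{\zeta_j}P_E=T_{\zeta_k}P_E$ if $j$ and $k$ are in the same class.
\end{itemize}
Then $aP_E=\sum_jf_j(y)T_{\zeta_j}P_E=\sum_{k\in R}F([\zeta_k,y])\,T_{\zeta_k}P_E$. Thus
\begin{equation}\label{eq local}
aP_E=\sum_{k=1}^nc_kT_{\zeta_k}P_E \quad\text{for some scalars with } |c_k|\le\|F\|_\infty .
\end{equation}

Property \eqref{eq local} passes to every $E'\subseteq E$ in $\CA$, on multiplying on the right by $P_{E'}$. Let $K=\bigcup_jA(\zeta_j)$, so that $a=aP_K$. Since $\wh K\cap Y$ is compact, it is covered by finitely many sets $\wh{E_l}$ such that $E_l$ satisfies \eqref{eq local}, say with scalars $c_{kl}$. Removing from each $E_l$ its predecessors, we may assume that they are disjoint. Then
\[
a=\sum_laP_{E_l}=\sum_{k=1}^nT_{\zeta_k}\Bigl(\sum_lc_{kl}P_{E_l}\Bigr).
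\]
The $P_{E_l}$ are orthogonal, so each of the $n$ terms has norm at most $\|F\|_\infty$.
\end{proof}

\begin{Remark}
If $G$ is not Hausdorff, germs that differ at $y$ may agree at points arbitrarily close to $y$, and $F$ may be discontinuous. This does no harm, since the proof uses only that germs which agree at $y$ also agree near $y$.
\end{Remark}

We say that $C^*(G)$ is \emph{universal} for a list of relations if the $t_\zeta$ generate it and satisfy the relations, and if for every family $\{T_\zeta\}$ satisfying them there is a $*$-homomorphism on $C^*(G)$ with $t_\zeta\mapsto T_\zeta$.

\begin{Theorem}\label{thm main}
Let $\Lambda$ be any LCSC, let $i\in\{1,2\}$, and let $Y\subseteq X$ be closed and invariant.
\begin{itemize}
\item[(a)] $C^*(H_i|_Y)$ is universal for \textup{(1), (2), (3)$_Y$} and \textup{(4)$_i$}.
\item[(b)] $C^*(G_i|_Y)$ is universal for these relations together with \textup{(4)$_i^+$}.
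\end{itemize}
\end{Theorem}

\begin{proof}
Let $G$ be the groupoid in question. The $t_\zeta$ satisfy (1) and (2) because $U_\zeta U_\xi=U_{\zeta\xi}$ and $U_\zeta^{-1}=U_{\ov\zeta}$. They satisfy (3)$_Y$ because $t_\zeta^*t_\zeta=p_{A(\zeta)}$. Suppose that $\zeta$ is $i$-trivial on $E$, where in case (a) $E$ is a zigzag set. Then $[\zeta,y]=y$ for $y\in\wh E\cap Y$, so $t_\zeta p_E=p_E$. This gives (4)$_i$, and in case (b) also (4)$_i^+$. The functions $t_{\zeta\ov\xi\xi}=t_\zeta p_{A(\xi)}$, for $\xi\in\CZ$, span a uniformly dense subspace $V_\zeta$ of $C(U_\zeta)$. Hence the $t_\zeta$ generate $C^*(G)$.

Now let $\{T_\zeta\}\subseteq B$ satisfy the relations. By Lemma \ref{lem inequality},
\[
\pi\Bigl(\sum_jt_{\zeta_j}f_j\Bigr)=\sum_jT_{\zeta_j}\rho(f_j)
\]
is a well-defined linear map $C_c(G)\to B$, contractive for $\|\cdot\|_\infty$ on each $C(U_\zeta)$. We have $\pi(t_\zeta)=\pi(t_\zeta p_{A(\zeta)})=T_\zeta$. So (1) and (2) give $\pi(fg)=\pi(f)\pi(g)$ and $\pi(f^*)=\pi(f)^*$ for $f\in V_\zeta$ and $g\in V_\xi$. Convolution $C(U_\zeta)\times C(U_\xi)\to C(U_{\zeta\xi})$ and involution $C(U_\zeta)\to C(U_{\ov\zeta})$ are continuous for $\|\cdot\|_\infty$, since these sets are bisections. The two identities therefore hold for all $f\in C(U_\zeta)$ and $g\in C(U_\xi)$. Thus $\pi$ is a $*$-homomorphism, and it extends to $C^*(G)$.
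\end{proof}

Taking $Y=X$ gives the corrected form of \cite[Theorem 9.4]{spi}. It includes the Toeplitz algebra $\CT(\Lambda)=C^*(G_2)$.

\begin{Corollary}\label{cor toeplitz}
For any LCSC and $i=1,2$, the algebra $C^*(H_i)$ is universal for \textup{(1)--(3)} and \textup{(4)$_i$}, and $C^*(G_i)$ is universal for these together with \textup{(4)$_i^+$}.
\end{Corollary}

\section{The boundary of an LCSC}
\label{sec boundary}

For $x\in X$ let $C_x$ be the collection of zigzag sets belonging to $x$. It determines $x$, because the zigzag sets generate $\CA$. The following notions are those of \cite[Section 10]{spi}, where $x$ is identified with $C_x$.

\begin{Definition}
A point $x$ is \emph{maximal} if no $C_y$ properly contains $C_x$. The \emph{boundary} $\partial\Lambda$ is the closure of the set of maximal points. Zigzag subsets $A_1,\ldots,A_n$ of a zigzag set $A$ \emph{cover} $A$ if $A\setminus\bigcup_jA_j$ contains no nonempty zigzag set. The Cuntz-Krieger relation is
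\begin{itemize}
\item[(5)] $T_\xi^*T_\xi=\bigvee_{j=1}^nT_{\xi_j}^*T_{\xi_j}$ if $A(\xi_1),\ldots,A(\xi_n)$ cover $A(\xi)$.
\end{itemize}
\end{Definition}

(In \cite[Definition 10.8]{spi} the left side is misprinted without its adjoint factor; the proofs there use the form above.) Relation (5) is the cover-to-join condition of Donsig and Milan \cite{dm}. The next lemma is a version of \cite[Theorem 10.5]{spi}, and of Exel's description of the tight spectrum \cite[Section 12]{exel}.

\begin{Lemma}\label{lem boundary}
For $E\in\CA$, the set $\wh E$ meets $\partial\Lambda$ if and only if $E$ contains a nonempty zigzag set. Moreover $\partial\Lambda$ is invariant.
\end{Lemma}

\begin{proof}
Let $A\subseteq E$ be a nonempty zigzag set. By Zorn's lemma, $A$ belongs to a maximal family $M$ of zigzag sets with the finite intersection property. By compactness there is $x\in\bigcap_{D\in M}\wh D$. Every $C_y$ has the finite intersection property, so $C_x=M$ and $x$ is maximal. Also $x\in\wh A\subseteq\wh E$.

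Conversely, if the open set $\wh E$ meets $\partial\Lambda$, it contains a maximal point $x$. Then
\[
\bigcap_{A\in C_x}\wh A=\{y:C_y\supseteq C_x\}=\{x\}\subseteq\wh E .
\]
Since $C_x$ is closed under intersection, compactness gives $A\in C_x$ with $\wh A\subseteq\wh E$. So $\varnothing\ne A\subseteq E$.

It follows that $x\in\partial\Lambda$ if and only if every member of $x$ contains a nonempty zigzag set. This property is preserved by $\Phi_\zeta$, since $\varphi_\zeta$ carries nonempty zigzag subsets of $A(\zeta)$ to nonempty zigzag sets.
\end{proof}

We obtain the corrected form of \cite[Theorem 10.10]{spi}. It includes the Cuntz-Krieger algebra $\CO(\Lambda)=C^*(G_2|_{\partial\Lambda})$.

\begin{Theorem}\label{thm boundary}
For any LCSC and $i=1,2$, the algebra $C^*(H_i|_{\partial\Lambda})$ is universal for \textup{(1)--(3), (4)$_i$} and \textup{(5)}, and $C^*(G_i|_{\partial\Lambda})$ is universal for these together with \textup{(4)$_i^+$}.
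\end{Theorem}

\begin{proof}
By Lemma \ref{lem boundary}, relation (5) is (3)$_{\partial\Lambda}$. Apply Theorem \ref{thm main}.
\end{proof}

\section{Comparison of the relations}
\label{sec comparison}

For $Y=X$ and $Y=\partial\Lambda$, the next result says exactly when Theorems 9.4 and 10.10 of \cite{spi} hold without the additional relation.

\begin{Corollary}\label{cor criterion}
The algebra $C^*(G_i|_Y)$ is universal for \textup{(1), (2), (3)$_Y$} and \textup{(4)$_i$} if and only if $G_i|_Y=H_i|_Y$.
\end{Corollary}

\begin{proof}
Sufficiency is Theorem \ref{thm main}(a). Conversely, the universal property gives a $*$-homomorphism $C^*(G_i|_Y)\to C^*(H_i|_Y)$ preserving each $t_\zeta$, and hence each $p_E$. If $[\zeta,y]=[\xi,y]$ in $G_i|_Y$, then $t_\zeta p_E=t_\xi p_E$ for some $E\in y$. The same equation then holds in $C_c(H_i|_Y)$. Evaluating it at $[\zeta,y]$ shows that the two germs agree in $H_i|_Y$.
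\end{proof}

Recall that $\Lambda$ is \emph{finitely aligned} if each set $\alpha\Lambda\cap\beta\Lambda$ has the form $F\Lambda=\bigcup_{\gamma\in F}\gamma\Lambda$ with $F$ finite. In that case the class of sets of this form is preserved by all $\tau^\alpha$ and $\sigma^\alpha$, so it contains every zigzag set. For the following facts compare \cite[Section 3]{li} and \cite[Proposition 5.11]{spi}.

\begin{Proposition}\label{prop equal}
If $\Lambda$ is finitely aligned, or is a subcategory of a groupoid, then $G_2=H_2$. If the only invertible elements of $\Lambda$ are identities, then $1$-triviality and $2$-triviality coincide, so that $G_1=G_2$ and $H_1=H_2$.
\end{Proposition}

\begin{proof}
Let $\zeta$ be $2$-trivial on a basic set $E=A\setminus\bigcup_jA_j\in x$. For the first assertion we must find a zigzag set in $x$ on which $\zeta$ is $2$-trivial. In a subcategory of a groupoid, $\varphi_\zeta$ is left multiplication by an element of the groupoid. Since it fixes one point, it fixes all of $A(\zeta)$. In the finitely aligned case write $A=F\Lambda$ with $F$ finite, and choose $\gamma\in F$ with $\gamma\Lambda\in x$. Since $\gamma\Lambda$ meets $E$, no $A_j$ contains $\gamma$. So $\gamma\in E$, and $\varphi_\zeta$ fixes $\gamma$ and hence all of $\gamma\Lambda$.

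Clearly $2$-triviality implies $1$-triviality. Let $\zeta$ be $1$-trivial on $E$, let $\gamma\in E$, and put $\gamma'=\varphi_\zeta(\gamma)$. The ultrafilter $\{D\in\CA:\gamma\in D\}$ is fixed by $\Phi_\zeta$, so $\gamma$ and $\gamma'$ lie in the same members of $\CA$. Hence $\gamma'=\gamma\mu$ and $\gamma=\gamma'\nu$ for some $\mu$, $\nu$. By left cancellation $\nu=\mu^{-1}$. Under the second hypothesis this gives $\gamma'=\gamma$.
\end{proof}

\begin{Example}\label{ex one}
We give an LCSC for which the presentations in \cite[Theorems 9.4 and 10.10]{spi} fail for both values of $i$. Let $\theta$ be the permutation of $\{1,2,3,\ldots\}$ that exchanges $1$ and $2$ and fixes the rest. Let $\Lambda$ have objects $u,v,w$, and further morphisms $\alpha,\beta\in u\Lambda v$, $\gamma_n\in v\Lambda w$ and $\eps_n\in u\Lambda w$ for $n\ge1$, with
\[
\alpha\gamma_n=\eps_n,\qquad \beta\gamma_n=\eps_{\theta(n)} .
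\]
This is an LCSC whose only invertible elements are identities, so the value of $i$ is immaterial. The singletons $\{\gamma_n\}=\gamma_n\Lambda$ and $\{\eps_n\}=\eps_n\Lambda$ are zigzag sets.

We define $T_\zeta\in M_2(\IC)$, indexing the matrix units by $\{u,v\}$. If some entry of $\zeta$ has source $w$, then $\varphi_\zeta$ factors through $w\Lambda=\{w\}$, so $A(\zeta)$ has at most one element. In this case put $T_\zeta=0$. Otherwise all entries lie in $\{u,v,\alpha,\beta\}$. Then $A(\zeta)$ contains the infinite set $s(\zeta)\Lambda w$, and $\varphi_\zeta$ acts on its subscripts by $\theta^k$, where $k$ is the number of entries equal to $\beta$. In this case put
\[
T_\zeta=(-1)^k\,e_{r(\zeta),s(\zeta)} .
\]
Relations (1) and (2) are clear. The projection $T_\zeta^*T_\zeta$ is $e_{s(\zeta),s(\zeta)}$ if $A(\zeta)$ is infinite, and is $0$ otherwise. A finite cover of an infinite zigzag set has an infinite member, since it must meet infinitely many singletons. This proves (5), and with it (3). If $\varphi_\zeta$ is the identity on an infinite domain, then $r(\zeta)=s(\zeta)$ and $k$ is even. This proves (4)$_i$.

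Now take $\zeta=(\beta,\alpha)$. Then $A(\zeta)=\{\gamma_n:n\ge1\}$, and $\zeta$ is $i$-trivial on the basic set $E=A(\zeta)\setminus(\{\gamma_1\}\cup\{\gamma_2\})$. But $P_E=e_{v,v}$ and $T_\zeta P_E=-e_{v,v}$. So (4)$_i^+$ fails, and no $*$-homomorphism on $C^*(G_i)$ or on $C^*(G_i|_{\partial\Lambda})$ carries the generators to this family.
\end{Example}

\begin{Remark}
The example locates the gap in the proof of \cite[Theorem 9.4]{spi}. Two local definitions of the representation are compared there on the functions $t_\xi$ supported in the intersection of two bisections, and the comparison is extended by linearity and continuity. Those functions need not span a dense subspace of the functions supported in the intersection. In the example, with $Y=X$, the set $U_\zeta\cap U_{(v,v)}$ contains the infinite compact open set $\wh E$, while the nonempty zigzag sets on which $\zeta$ is trivial are singletons.
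\end{Remark}

\begin{Example}\label{ex two}
For $i=1$ the additional relation can be needed even when $\Lambda$ is finite. Let $\Lambda=\{v,w,g,e,f\}$, where $g\in v\Lambda v$ and $e,f\in v\Lambda w$ satisfy $g^2=v$, $ge=f$ and $gf=e$. If all entries of $\zeta$ lie in $\{v,g\}$, and $k$ of them equal $g$, put $T_\zeta=(-1)^k\in\IC$. Otherwise put $T_\zeta=0$. Then (1) and (2) hold, and (3) holds because $T_\zeta^*T_\zeta=\chi_{A(\zeta)}(v)$. If $T_\zeta=-1$, then $\Phi_\zeta$ exchanges the disjoint nonempty sets $\wh{e\Lambda}$ and $\wh{f\Lambda}$, so (4)$_1$ holds.

The set $E=v\Lambda\setminus(e\Lambda\cup f\Lambda)=\{v,g\}$ is preserved by $\tau^g$. A zigzag set containing one of $v$, $g$ contains both, so $\wh E$ is a single point. Thus $(v,g)$ is $1$-trivial on $E$. But $P_E=1$ and $T_{(v,g)}=-1$, so (4)$_1^+$ fails.
\end{Example}

\section{Finite alignment}
\label{sec aligned}

Let $\Lambda$ be finitely aligned. We recover \cite[Theorems 9.7 and 10.15(1)]{spi}, without the countability assumed in the latter. For other treatments of these algebras see \cite{bkqs} and \cite{ortpar}.

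\begin{Definition}
For a family $\{T_\alpha:\alpha\in\Lambda\}$ in a $C^*$-algebra $B$ of Hilbert space operators, write $Q_\alpha=T_\alpha T_\alpha^*$, and consider the relations
\begin{itemize}
\item[$(1)'$] $T_\alpha^*T_\alpha=T_{s(\alpha)}$.
\item[$(2)'$] $T_\alpha T_\beta=T_{\alpha\beta}$ if $s(\alpha)=r(\beta)$.
\item[$(3)'$] $Q_\alpha Q_\beta=\bigvee_{\gamma\in F}Q_\gamma$ if $F$ is finite and $\alpha\Lambda\cap\beta\Lambda=F\Lambda$.
\item[$(5)'$] $T_v=\bigvee_{\gamma\in F}Q_\gamma$ if $v$ is an object and $F\subseteq v\Lambda$ is finite and \emph{exhaustive}, meaning that $F\Lambda$ meets $\beta\Lambda$ for every $\beta\in v\Lambda$.
\end{itemize}
\end{Definition}

By $(1)'$ and $(2)'$ the $Q_\gamma$ are projections, with $Q_v=T_v$ and $Q_{\gamma\delta}\le Q_\gamma$. So for finite $F$ the projection $Q_{F\Lambda}=\bigvee_{\gamma\in F}Q_\gamma$ depends only on the set $F\Lambda$. In particular $(3)'$ agrees with the relation in \cite{spi}, which uses minimal common extensions. By $(3)'$ the $Q_\gamma$ commute, and the $T_v$ are pairwise orthogonal.

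\begin{Theorem}
Let $\Lambda$ be a finitely aligned LCSC. With generators $t_\alpha=t_{(r(\alpha),\alpha)}$, the algebra $\CT(\Lambda)$ is universal for $(1)'$--$(3)'$, and $\CO(\Lambda)$ is universal for $(1)'$--$(3)'$ and $(5)'$.
\end{Theorem}

\begin{proof}
The function $t_\zeta$ depends only on $\varphi_\zeta$, and $t_\alpha t_\alpha^*=p_{\alpha\Lambda}$. Hence the $t_\alpha$ generate and satisfy $(1)'$--$(3)'$. If $F\subseteq v\Lambda$ is finite and exhaustive, the sets $\gamma\Lambda$ with $\gamma\in F$ cover $v\Lambda$. So $(5)'$ holds in $\CO(\Lambda)$.

Conversely, let $\{T_\alpha\}$ satisfy $(1)'$--$(3)'$. For $\zeta=(\alpha_1,\beta_1,\ldots,\alpha_n,\beta_n)$ put $T_\zeta=T_{\alpha_1}^*T_{\beta_1}\cdots T_{\alpha_n}^*T_{\beta_n}$. Then (1) and (2) hold. Since $T_\beta T_\gamma=T_{\beta\gamma}$ and $T_\alpha^*T_{\alpha\gamma}=T_\gamma$, we have
\begin{equation}\label{eq action}
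T_\zeta T_\gamma=T_{\varphi_\zeta(\gamma)}\qquad\text{for }\gamma\in A(\zeta).
\end{equation}
For a zigzag set $A$, let $L(A)$ be the algebraic left ideal $\sum_{\gamma\in A}BT_\gamma^*$. Then
\[
L(A)\,T_\alpha^*\subseteq L\bigl(\tau^\alpha(A\cap s(\alpha)\Lambda)\bigr),\qquad L(A)\,T_\beta\subseteq L\bigl(\sigma^\beta(A\cap\beta\Lambda)\bigr).
\]
The first inclusion holds because $T_\gamma^*T_\alpha^*$ is $T_{\alpha\gamma}^*$ or $0$. For the second, let $\gamma\in A$ and write $T_\gamma^*T_\beta=T_\gamma^*(Q_\gamma Q_\beta)T_\beta$. A finite join of commuting projections lies in the left ideal they generate, so $Q_\gamma Q_\beta\in L(A\cap\beta\Lambda)$ by $(3)'$. Now use $T_{\beta\delta}^*T_\beta=T_\delta^*$.

Start from $T_{r(\zeta)}\in L(r(\zeta)\Lambda)$ and multiply on the right by the factors of $T_\zeta$ in turn. This shows that $T_\zeta\in L(A(\zeta))$, and hence that $T_\zeta=T_\zeta Q_{A(\zeta)}$. If $\varphi_\zeta$ is the identity on $A(\zeta)$, then \eqref{eq action} gives $T_\zeta Q_{A(\zeta)}=Q_{A(\zeta)}$, so $T_\zeta=Q_{A(\zeta)}$. This proves (4)$_2$. Applied to $\ov\xi\xi$ it gives $T_\xi^*T_\xi=Q_{A(\xi)}$ for every $\xi$, which proves (3).

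Suppose that $(5)'$ also holds. Let $A_1,\ldots,A_n$ cover $A$, and let $\gamma\in A$. Write $\gamma\Lambda\cap\bigcup_jA_j=\gamma F\Lambda$ with $F\subseteq s(\gamma)\Lambda$ finite. Each set $\gamma\beta\Lambda$ meets some $A_j$, so $F$ is exhaustive. Therefore
\[
Q_\gamma=T_\gamma\Bigl(\bigvee_{\delta\in F}Q_\delta\Bigr)T_\gamma^*=\bigvee_{\delta\in F}Q_{\gamma\delta}\le\bigvee_jQ_{A_j}.
\]
Thus $Q_A=\bigvee_jQ_{A_j}$, which is (5). Since $G_2=H_2$ by Proposition \ref{prop equal}, Corollary \ref{cor toeplitz} and Theorem \ref{thm boundary} give the required homomorphisms.
\end{proof}

\begin{Remark}
The same proof presents $C^*(G_1)$ and $C^*(G_1|_{\partial\Lambda})$ if one also imposes (4)$_1^+$ on the products $T_\zeta$; its case $E=A(\zeta)$ is (4)$_1$. The relation $(4)'$ of \cite[Theorem 9.8]{spi} requires only that $T_\alpha=T_\beta$ when $\alpha$ and $\beta$ induce the same partial homeomorphism of $X$. This is not enough: the family $T_v=1$, $T_g=-1$, $T_w=T_e=T_f=0$ of Example \ref{ex two} satisfies $(1)'$--$(4)'$ but not (4)$_1^+$.
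\end{Remark}

\end{document}
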